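\documentclass[reprint,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Periodic and quasiperiodic waves that are stable in every embedding of a lattice with odd elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonreciprocal springs can sustain traveling waves in a damped mechanical lattice, but a wave that is stable on one ring often becomes unstable when it is repeated around a larger one. For the Duffing ring with odd elasticity, this effect has been studied by numerical continuation and a rotating wave approximation, and the quasiperiodic waves found so far are unstable in large embeddings. We analyze the full lattice equations near the onset of oscillations, for arbitrary positive damping, coupling and hardening nonlinearity. We prove that every sufficiently large ring carries, at suitable values of the nonreciprocity, a quasiperiodic traveling wave that is asymptotically stable in all of its embeddings. The proof transfers known stability results for the Korteweg--de Vries/Kuramoto--Sivashinsky equation to the lattice and controls the small divisors caused by discreteness. For periodic waves we obtain a necessary and sufficient condition for stability in all embeddings, and the critical ring size near the Eckhaus band. The band opens linearly at onset. It is wider than the rotating wave approximation predicts, by an explicit factor that persists at vanishing amplitude.
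\end{abstract}

\maketitle

\section{Introduction}

Active mechanical materials can exert internal forces that do not derive from a potential. Odd elasticity~\cite{Scheibner} is one example, and robotic chains with nonreciprocal springs realize it in one dimension~\cite{Brandenbourger}. Such springs amplify waves moving in one direction. When damping and nonlinearity limit the growth, a ring of oscillators supports persistent traveling waves. To regard these waves as a property of the material, one needs to know whether they survive as the ring is enlarged.

Giraldo, Ruschel and Yousefzadeh~\cite{GRY} studied this question for a Duffing ring, using master stability curves~\cite{RG}. They computed a narrow Eckhaus band of periodic waves that are stable at all admissible sizes, and approximated its edges by a rotating wave approximation (RWA). Within the RWA they also continued quasiperiodic waves. These could be stable on their smallest ring, but those examined were unstable in large embeddings. A fuller analysis of the quasiperiodic regime was left open. Earlier work on unidirectionally coupled Duffing rings described the transition to chaos numerically and through a Ginzburg--Landau equation~\cite{Perlikowski,Yanchuk}.

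More is known in continuous media. The Eckhaus criterion can be justified by Lyapunov--Schmidt reduction~\cite{Mielke,WZ}. Near the Benjamin--Feir threshold, the phase obeys the Kuramoto--Sivashinsky equation~\cite{KT} or its dispersive version, the KdV--KS equation. Formal and numerical studies in this setting predict stable modulated waves~\cite{Janiaud,BN,Brusch}, and phase approximations have been justified on long finite time intervals~\cite{vanBaalen,HRS}. Stable periodic waves of KdV--KS itself are known rigorously~\cite{EMR,JNRZ,Barker}, and their stability has been transferred to roll waves in shallow water~\cite{BJNRZ}.

In this work we show that the Duffing ring has quasiperiodic waves that are stable in \emph{every} embedding. The starting point is that the ring lies exactly on the Benjamin--Feir threshold at onset, whatever the parameters. We then follow the mechanism of Refs.~\cite{Janiaud,BN} and the transfer strategy of Ref.~\cite{BJNRZ}. The additional difficulty is that the lattice has neither a phase symmetry nor a continuous translation symmetry. No moving frame makes a two-frequency wave steady, and small divisors enter both existence and stability. The same analysis settles the stability of periodic waves near onset and corrects the RWA at leading order.

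Section~\ref{sec:model} gives the model and the results. Section~\ref{sec:per} treats periodic waves. Section~\ref{sec:qp} derives the envelope equation and constructs approximate quasiperiodic waves. Section~\ref{sec:msf} turns them into exact waves and proves their stability. Section~\ref{sec:concl} discusses the scope of the results.

\section{Mathematical model}\label{sec:model}

We use the non-dimensional model of Ref.~\cite{GRY},
\begin{multline}\label{eq:main}
\ddot x_n+2\zeta\dot x_n+x_n+\kappa(2x_n-x_{n+1}-x_{n-1})\\
+\alpha\kappa(x_{n+1}-x_{n-1})+\beta x_n^3=0,
\end{multline}
with $x_{n+N}=x_n$. The constants $\zeta,\kappa,\beta>0$ are arbitrary and fixed, and $\alpha$ measures nonreciprocity. A solution on $N$ sites is also a solution on $mN$ sites for every $m\ge1$. These are its \emph{embeddings}.

Define $c>0$ by $\kappa=c(1+c)$. The onset of oscillations found in Ref.~\cite{GRY} then takes the form
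\begin{equation}
\alpha_*=\frac\zeta c,\qquad \cos q_*=\frac c{1+c},\qquad \omega_*=\sqrt{1+2c},
\end{equation}
with $0<q_*<\pi/2$. Note that $\cot q_*=c/\omega_*$. We set
\begin{equation}\label{eq:W}
\mu=\frac{\alpha}{\alpha_*}-1,\qquad
W=\sqrt{1+\frac{2(\alpha_*+\zeta)^2}{3(\omega_*^2+\zeta^2)}} .
\end{equation}
We call a periodic wave stable on a ring if its trivial Floquet multiplier is simple and all others lie strictly inside the unit circle.

\begin{theorem}\label{th:per}
Near $(\alpha_*,q_*)$, consider the periodic waves with wavenumber $q\in2\pi\mathbb Q$ that bifurcate from $x=0$. There are analytic curves
\begin{equation}\label{eq:edges}
q_\pm=q_*+\tfrac12(5\pm W)\,\mu\cot q_*+O(\mu^2)
\end{equation}
with the following properties.

(a) The wave is stable in all embeddings if and only if $q_-\le q\le q_+$.

(b) Fix $S>0$ and let $\mu>0$ be small. If $|q-q_*|\le S\mu$ and $q\notin[q_-,q_+]$, the wave is stable on an admissible ring if and only if $N<N_c$, where
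\begin{equation}\label{eq:Nc}
N_c=\frac{\pi\zeta\,(1+O(\mu))}{\omega_*\sqrt{(q-q_-)(q-q_+)}} .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:qp}
For every sufficiently large $N$ there are $\alpha=\alpha_*+O(1/N)$ and $q=q_*+O(1/N)$, with $Nq\in2\pi\mathbb Z$, for which system~\eqref{eq:main} has a solution
\[
x_n(t)=U(\omega_1t-qn,\ \omega_2t-2\pi n/N).
\]
Here $U$ is real analytic on $\mathbb T^2$, the ratio $\omega_2/\omega_1$ is irrational, and the orbit is dense in a two-dimensional torus. For \emph{every} $m\ge1$, this torus is exponentially attracting, with asymptotic phase, on the ring of $mN$ sites.
\end{theorem}

The parameters and the wave in Theorem~\ref{th:qp} do not depend on $m$. Its proof uses a published computer-assisted result~\cite{Barker}, quoted in Proposition~\ref{pr:KS}. Theorem~\ref{th:per} does not.

We work in the Banach algebra $\mathcal A_r$ of Fourier series $f=\sum f_{jl}e^{i(j\theta+l\varphi)}$, with norm $\|f\|_r=\sum e^{r(|j|+|l|)}|f_{jl}|$ and small $r\ge0$. Section~\ref{sec:per} involves only functions of $\theta$.

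\section{Periodic traveling waves}\label{sec:per}

\subsection{Linear analysis}

The linear part of \eqref{eq:main} multiplies $e^{\lambda t-ikn}$ by
\[
L(\lambda,k)=\lambda^2+2\zeta\lambda+1+2\kappa(1-\cos k)-2i\alpha\kappa\sin k .
\]
The roots of $\lambda^2+2\zeta\lambda+A+iB$, with $A>0$, have negative real parts if $B^2<4\zeta^2A$. One root is imaginary in case of equality. At $\alpha=\alpha_*$,
\[
4\zeta^2A-B^2=4\zeta^2[(1+c)\cos k-c]^2 .
\]
Hence $\pm(i\omega_*,q_*)$ are the only zeros of $L$ with $\re\lambda\ge0$.

Write $L_j=L(ij\omega,jq)$. At onset $L_j\ne0$ for $j\ne\pm1$. The identities $\kappa\cos q_*=c^2$ and $\alpha_*\kappa\sin q_*=\zeta\omega_*$ give
\begin{align}
L_3&=-8\omega_*^2+8c^2\sin^2q_*+8i\zeta\omega_*\sin^2q_*\nonumber\\
&=-8\omega_*(\omega_*-i\zeta)\sin^2q_* .\label{eq:L3}
\end{align}

\subsection{Hopf bifurcation}

Let $x_n=\sqrt{\rho/3\beta}\,u(\theta)$ with $\theta=\omega t-qn$, so that $Lu+\rho u^3/3=0$. We seek $u$ with odd harmonics only and first Fourier coefficient $A$. The implicit function theorem determines the harmonics $|j|\ge3$. In particular, $u_3=g\rho A^3+O(\rho^2)$ with $g=-1/(3L_3)$. By invariance under shifts of $\theta$, the remaining equation is
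\begin{equation}\label{eq:red}
A\,\Psi(\rho|A|^2)=0,\quad \Psi(y)=L_1+y+gy^2+O(y^3).
\end{equation}
By \eqref{eq:L3}, the value of $\im g$ at onset is
\begin{equation}\label{eq:gamma}
\gamma=\frac{\zeta(1+c)^2}{24\omega_*^3(\omega_*^2+\zeta^2)}=\frac{c^2(W^2-1)}{16\zeta\omega_*^3}.
\end{equation}

We normalize $A=1$, so $u=2\cos\theta+O(\rho)$. Since $\partial_\omega L_1=-2\omega+2i\zeta$ is not real, $\Psi(\rho)=0$ determines $\omega$ and $\rho$ as analytic functions of $(\alpha,q)$. Put
\[
\omega_0=\frac{\alpha\kappa}\zeta\sin q,\quad c_0=\frac{\alpha\kappa}\zeta\cos q,\quad \eta=\frac\zeta\alpha-c_0 .
\]
The imaginary and real parts of $\Psi(\rho)=0$ give
\begin{align}
\omega&=\omega_0-\gamma\rho^2/(2\zeta)+o(\rho^2),\label{eq:omega}\\
\rho+O(\rho^2)&=\omega_0^2-1-2\kappa(1-\cos q).
\end{align}
The wave exists where $\rho>0$, that is, beyond the Hopf curve. Up to quadratic terms,
\begin{equation}\label{eq:coord}
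\rho=2\omega_*^2\mu,\qquad \eta=\omega_*(q-q_*)-2c\mu .
\end{equation}
Thus $(\rho,\eta)$ are local coordinates in the parameter plane. We write $s=\eta/\rho$.

\subsection{Master stability curve}

The Floquet spectrum is determined by perturbations $e^{\lambda t-ipn}v(\theta)$, with $p\in2\pi\mathbb Z/N$ on a ring~\cite{RG}. Set $\lambda=\Lambda+ic_0p$. The variational equation is $\mathcal Lv=0$, where
\[
\mathcal L(\Lambda,p)=\operatorname{diag}_jL(ij\omega+\lambda,jq+p)+\rho u^2 .
\]
Since $u^2$ has only even harmonics, and shifting $j$ merely relabels $(\lambda,p)$, we may take $j$ odd. The diagonal symbols for $j=\pm1$ equal $L_{\pm1}+E\pm iF$, with
\begin{align*}
E&=\lambda^2+2\zeta\lambda+2\kappa\cos q\,(1-\cos p-i\alpha\sin p),\\
F&=2\omega\lambda+2\kappa\sin q\,[\alpha(1-\cos p)-i\sin p].
\end{align*}
Using $\kappa\cos q=c_0(c_0+\eta)$ and $\kappa\sin q=\omega_0(c_0+\eta)$, we find
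\begin{equation}\label{eq:EF}
\begin{aligned}
E={}&\Lambda(2\zeta+2ic_0p+\Lambda)+c_0\eta p^2\\
&+\tfrac i3\zeta c_0p^3+O(p^4),\\
F={}&2\omega\Lambda+\zeta\omega_0p^2-2i\omega_0\eta p+O(|p|^3+\rho^2|p|).
\end{aligned}
\end{equation}

For small $(\Lambda,p)$ the block $\mathcal L_h$ of harmonics $|j|\ge3$ is invertible. We eliminate it and use the basis $(2\cos\theta,-2\sin\theta)$ for the first harmonics. Since $L_{\pm1}=-\rho+O(\rho^2)$, the Schur complement is
\begin{equation}\label{eq:M}
M=\begin{pmatrix}E+2\rho&-F\\F&E\end{pmatrix}+\rho^2M' .
\end{equation}
Here $M'$ is a convergent power series in $(\Lambda,ip,\rho,\eta)$ with real coefficients. At $\Lambda=p=0$, the matrix $M$ is the Jacobian of \eqref{eq:red} with respect to $(\re A,\im A)$. Its second column therefore vanishes there, and $M_{21}=4\rho^2\im g+O(\rho^3)$.

Give $\rho,\eta,p$ weight one and $\Lambda$ weight three. Let $O_k$ denote a series with no terms of weight below $k$. Then
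\begin{equation}\label{eq:Mw}
M=\begin{pmatrix}2\rho+O_2&-F_0+O_3\\F_0+4\gamma\rho^2+O_3&E_0+O_4\end{pmatrix},
\end{equation}
where
\begin{align*}
E_0&=2\zeta\Lambda+c\eta p^2+\tfrac i3\zeta cp^3+in_0\rho^2p,\\
F_0&=\zeta\omega_*p^2-2i\omega_*\eta p .
\end{align*}
The value of the real constant $n_0$ will not matter.

The next two lemmas show that nothing outside the range of this expansion can destabilize the wave. In both, $s$ is bounded and $\rho$ is sufficiently small.

\begin{lemma}\label{le:loc}
For each $C_1$ there is $C_0$ with the following property. If $\re\lambda\ge0$, $k$ is real and $|L(\lambda,k)|\le C_1\rho$, then $k\equiv\pm q+p$ modulo $2\pi$ and $\lambda=\pm i\omega+ic_0p+\Lambda$, with $|\Lambda|+p^2\le C_0\rho$.
\end{lemma}

\begin{proof}
By the linear analysis, $(\Lambda,p)\to0$ as $\rho\to0$ for one choice of sign. By \eqref{eq:EF},
\[
L=2(\zeta\pm i\omega_*)(\Lambda+e_\pm p^2)+o(|\Lambda|+p^2)+O(\rho),
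\]
with $\re e_\pm=\zeta\omega_*^2/[2(\zeta^2+\omega_*^2)]>0$. For $\re\Lambda\ge0$ we have $|\Lambda+e_\pm p^2|\gtrsim|\Lambda|+p^2$, and the claim follows.
\end{proof}

We now scale $\Lambda=\rho^3\nu$ and $p=\rho P$, and set
\[
\chi=(|\nu|+|P|^4)^{1/4},\quad
\hat M=\begin{pmatrix}M_{11}/\rho&M_{12}/\rho^2\\M_{21}/\rho^2&M_{22}/\rho^3\end{pmatrix}.
\]

\begin{lemma}\label{le:det}
Let $|\nu|\le C_0|\rho|^{-2}$ and $|P|\le C_0|\rho|^{-3/5}$. Assume either (I) $\re\nu\ge0$ and $P$ is real, or (II) $|\nu|\le C_0(1+|P|)$, where variables and parameters may be complex. There is $R$, independent of $\rho$, such that $|\det\hat M|\gtrsim\chi^4$ for $\chi\ge R$. The $(1,1)$ entry of $\hat M^{-1}$ is then $O(|\nu|\chi^{-4}+\chi^{-1})$, and the other entries are $O(\chi^{-2})$.
\end{lemma}

\begin{proof}
For $\chi\ge1$, Eqs.~\eqref{eq:EF} and \eqref{eq:M} give, uniformly as $\rho\to0$,
\begin{align*}
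\hat M_{11}&=2+2\zeta\rho^2\nu+o(1),\\
\hat M_{22}&=2\zeta\nu(1+o(1))+O(\chi^3),\\
\hat M_{21},\,-\hat M_{12}&=\omega_*(2\rho\nu+\zeta P^2)+o(\chi^2)+O(\chi).
\end{align*}
Note that $\rho^2\nu=O(1)$ and $\rho\nu=O(\chi^2)$. Hence $\det\hat M=\Delta_0+o(\chi^4)+O(\chi^3)$, where
\[
\Delta_0=4(\zeta^2+\omega_*^2)\rho^2\nu^2+4\zeta(1+\omega_*^2\rho P^2)\nu+\zeta^2\omega_*^2P^4 .
\]
In case (II) the first two terms are $O(\chi^3)$, so the last one dominates. In case (I) we have $\re(\Delta_0/\nu)\ge4\zeta$ for $\nu\neq0$, so $|\nu|\lesssim|\Delta_0|$. The same real part bounds the second term by $|\Delta_0|$, and the first term is $O(|\nu|)$. Therefore $P^4\lesssim|\Delta_0|$ as well. Cramer's rule completes the proof.
\end{proof}

\subsection{Eckhaus band and critical ring size}

We now prove Theorem~\ref{th:per}. Let $\Delta=\det M$. By \eqref{eq:Mw},
\begin{equation}\label{eq:Delta}
\Delta=2\rho E_0+F_0(F_0+4\gamma\rho^2)+O_5 .
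\end{equation}
At $\Lambda=p=0$ the first column of $M$ is divisible by $\rho$ and the second vanishes. Thus $\Delta_\Lambda=\rho(4\zeta+O_1)$ and $\Delta_p=\rho\,O_2$ there, while $\Delta_{\Lambda p}=O_1$. The master stability curve through the origin is $\Lambda=iv_1p-dp^2+O(p^3)$, with $v_1=O_2$ and $d$ real. Implicit differentiation gives $\Delta_\Lambda d=\frac12\Delta_{pp}+O_3$, that is,
\begin{align}
\zeta\rho d&=-\omega_*^2\eta^2+\tfrac12c\rho\eta+\gamma\zeta\omega_*\rho^2+O_3\nonumber\\
&=-\omega_*^2(\eta-s_-\rho)(\eta-s_+\rho)+O_3 .\label{eq:d}
\end{align}
By \eqref{eq:gamma}, $s_\pm=c(1\pm W)/(4\omega_*^2)$. The right side is analytic and its quadratic part has distinct real factors. Weierstrass preparation and \eqref{eq:coord} yield
\begin{equation}\label{eq:dq}
\zeta\rho d=-\omega_*^4(q-q_-)(q-q_+)(1+O_1),
\end{equation}
with $q_\pm$ as in \eqref{eq:edges}. Outside $[q_-,q_+]$ we have $d<0$, so all sufficiently large embeddings are unstable.

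Now let $|q-q_*|\le S\mu$, so that $s$ is bounded. If $\mathcal Lv=0$ with $v\ne0$ and $\re\lambda\ge0$, some diagonal symbol is $O(\rho)$. By Lemma~\ref{le:loc} we can relabel so that $|\Lambda|+p^2\le C_0\rho$. Lemma~\ref{le:det} then gives $\chi\le R$.

On bounded sets, $\det\hat M$ is analytic in $(\nu,P,s,\rho)$. At $\rho=0$ it is affine in $\nu$, by \eqref{eq:Delta}. It thus has a single bounded root $\nu(P)$, whose real part is even in $P$. Reading off the quartic term from \eqref{eq:Delta}, we obtain, uniformly for bounded $P$,
\begin{equation}
\re\Lambda=-dp^2-\frac{\zeta\omega_*^2}{4\rho}\,(1+O(\rho))\,p^4 .
\end{equation}
The remainder is analytic in $P^2$, so $\re\Lambda/p^2$ decreases strictly with $p^2$. The trivial exponent is simple because $\Delta_\Lambda\ne0$. If $d\ge0$, every $p\ne0$ is damped, which proves (a). If $d<0$, the wave is stable exactly when $2\pi/N$ exceeds the positive zero of $\re\Lambda$. With \eqref{eq:dq}, this proves (b). \qed

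For a generic Hopf instability, \eqref{eq:d} would contain a term linear in $\rho$, and a stable band would have width of order $\sqrt\mu$. That term is absent here for all $\zeta,\kappa,\beta$, which is the Benjamin--Feir degeneracy. As a result the third harmonic, represented by $\gamma$, enters at leading order.

The RWA omits this harmonic and so replaces $W$ by $1$. The resulting slopes $2\cot q_*$ and $3\cot q_*$ are those of the zero sets of the factors $p_1$ and $p_2$ in Ref.~\cite{GRY}. The true band is wider by the factor $W$ as $\mu\to0$. For $(\zeta,\kappa)=(0.05,0.1)$, Eq.~\eqref{eq:W} gives $W\approx1.095$. The discrepancy remains for weak coupling and damping, since $W\to(1+2\alpha_*^2/3)^{1/2}$ as $\zeta,\kappa\to0$ at fixed $\alpha_*$.

\section{Quasiperiodic traveling waves}\label{sec:qp}

We look for modulated waves just beyond the edge $q_+$. Let $Q_0$ be a large constant, to be chosen in Sec.~\ref{sec:KS}. For each $N$ take the admissible wavenumber $q=q_*+2\pi Q/N$ with $Q_0\le Q<Q_0+1$. It suffices to prove Theorem~\ref{th:qp} along any sequence $N\to\infty$ on which $Q$ converges. All limits below refer to such a sequence.

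We use $s$ in place of $\alpha$ as the parameter. By \eqref{eq:coord},
\begin{equation}\label{eq:K}
K:=\frac{2\pi}{N\rho}\longrightarrow\frac{s+c/\omega_*^2}{\omega_*Q},
\end{equation}
so $\rho$ is of order $1/N$. We call a quantity \emph{tame} if it is $O(N^C)$ for some $C$, and \emph{negligible} if it is $O(N^{-C})$ for every $C$.

\subsection{Envelope equation}\label{sec:env}

Let $\theta=\omega_1t-qn$ and $\varphi=\omega_2t-2\pi n/N$, with
\begin{equation}\label{eq:freq}
\omega_1=\omega+\rho^4\Omega,\qquad \omega_2=\frac{2\pi}N(c_0+\rho^2V).
\end{equation}
We set $x_n=\sqrt{\rho/3\beta}\,(u+w)$, and write the correction $w$ and any residual $h$ as
\begin{align*}
w&=2\rho^2a\cos\theta-2\rho\,\Phi\sin\theta+\rho^2Z,\\
h&=2\rho^3h_a\cos\theta-2\rho^4h_\Phi\sin\theta+\rho^3h_Z .
\end{align*}
Here $a,\Phi,h_a,h_\Phi$ depend on $\varphi$, while $Z$ and $h_Z$ contain the odd harmonics $|j|\ge3$. We measure $\mathsf w=(a,\Phi,Z)$ in $\mathcal A_r$, including two $\theta$-derivatives of $Z$.

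In this section we project the equation onto odd $j$ and $|l|\le N^{3/5}$, and denote the projection by $\Pi$. The truncated equation is still invariant under shifts of $\theta$ and $\varphi$. In the scaled components it reads
\[
\mathsf A\mathsf w+\Pi\,\mathsf N(\mathsf w)=0 .
\]
On mode $l$, the operator $\mathsf A$ is the scaled $\mathcal L$ evaluated at
\begin{equation}\label{eq:nuP}
P=K(l+\xi),\qquad \nu=\nu_0+iVP,
\end{equation}
with $\nu_0=\xi=0$. General $(\nu_0,\xi)$ will describe perturbations that carry a factor $e^{\rho^3\nu_0t+i\xi\varphi}$.

The map $\mathsf N$ collects $\rho uw^2+\rho w^3/3$ and the terms containing $\Omega$. We have
\[
\rho uw^2+\tfrac13\rho w^3=2\rho^3\Phi^2(\cos\theta-\cos3\theta)+O(\rho^4),
\]
with no $\sin\theta$ term at order $\rho^3$. The frequency shift contributes $2\zeta\Omega$ to $h_\Phi$, and otherwise only scaled terms of order $\rho$. Thus $\mathsf N$ converges on bounded sets to a polynomial map without $\varphi$-derivatives, whose $a$-component is $\Phi^2$.

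Next we invert $\mathsf A$. The higher harmonics of $\mathcal Lw=h$ give
\[
Z=\mathcal L_h^{-1}[2u^2\sin\theta]_h\,\Phi+O(\rho)(a,h_Z),
\]
where $[\cdot]_h$ keeps $|j|\ge3$. The first harmonics give
\[
\hat M\binom a\Phi=\binom{h_a+O(\rho)h_Z}{h_\Phi+O(1)h_Z}.
\]
In the range of Lemma~\ref{le:det} we have $\rho=O(\chi^{-1})$. Consequently, on each mode with $\chi\ge R$,
\begin{equation}\label{eq:G}
\begin{gathered}
(\mathsf A^{-1})_{aa}=O(|\nu|\chi^{-4}+\chi^{-1}),\\
\text{all other entries of }\mathsf A^{-1}\text{ are }O(\chi^{-1}).
\end{gathered}
\end{equation}

Let $(\nu_0,\xi,V)$ range over a bounded complex set, and $s$ over a small complex disc centered on the positive axis. Case (II) gives $\mathsf A^{-1}=O(1/|l|)$ for $|l|$ larger than some $l_0$. For $|l|\le l_0$, let $\mathsf J$ add a large constant to $\hat M_{22}$. Since $\hat M_{11}\to2$ on these modes, $\mathsf A+\mathsf J$ is invertible.

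Define $\mathsf G=(\mathsf A+\mathsf J)^{-1}\Pi$. On each mode it converges to an operator of finite rank, and it is uniformly $O(1/|l|)$. Hence $\mathsf G$ converges in operator norm to a compact operator. The truncated problem is equivalent to
\begin{equation}\label{eq:fix}
\mathsf w+\mathsf G\bigl(\mathsf N(\mathsf w)-\mathsf J\mathsf w\bigr)=0 .
\end{equation}
The left side is analytic and converges locally uniformly, so its derivatives converge as well.

To identify the limit, put $X=\rho(n-c_0t)$ and $T=\rho^3t$, so that $\varphi=-K(X-VT)$. We absorb $\Omega T$ into $\Phi$. The symbols $E_0$ and $F_0$ become
\begin{align*}
\mathsf E&=2\zeta\partial_T-n_0\partial_X-cs\,\partial_X^2+\tfrac13\zeta c\,\partial_X^3,\\
\mathsf F&=-\zeta\omega_*\partial_X^2+2\omega_*s\,\partial_X .
\end{align*}
After $Z$ is eliminated, all other terms are pointwise polynomials in $(a,\Phi)$. They can therefore be read off from constant $(a,\Phi)$, that is, from \eqref{eq:red} with $A=1+\rho^2a+i\rho\Phi$:
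\[
A\Psi=\rho^3(2a+\Phi^2)\,[1+\rho(2g+i\Phi)]+O(\rho^5).
\]
The limit of \eqref{eq:fix} is thus
\begin{gather*}
2a+\Phi^2=\mathsf F\Phi,\\
\mathsf E\Phi+\mathsf Fa+(\Phi+2\gamma)(2a+\Phi^2)=0 .
\end{gather*}
We eliminate $a$ and use $\Phi\mathsf F\Phi-\frac12\mathsf F(\Phi^2)=\zeta\omega_*\Phi_X^2$. This gives
\begin{equation}\label{eq:phase}
\Phi_T+\sum_{k=1}^4b_k\partial_X^k\Phi+\frac{\omega_*}2\Phi_X^2=0,
\end{equation}
where
\begin{align*}
b_1&=\frac{4\gamma\omega_*s-n_0}{2\zeta},& b_2&=\frac{\omega_*^2}\zeta(s-s_-)(s-s_+),\\
b_3&=\frac c6-\omega_*^2s,& b_4&=\frac{\zeta\omega_*^2}4 .
\end{align*}

\subsection{Selection of a stable envelope}\label{sec:KS}

For $s>s_+$ we have $b_2>0$, and $b_3<0$ stays away from zero. Set
\begin{gather*}
y=-\sqrt{b_2/b_4}\,(X-b_1T),\quad t'=|b_3|(b_2/b_4)^{3/2}T,\\
\omega_*\Phi_X=(b_2b_3/b_4)\,\psi .
\end{gather*}
The $X$-derivative of \eqref{eq:phase} becomes the KdV--KS equation
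\begin{equation}\label{eq:KS}
\psi_{t'}+\psi\psi_y+\psi_{yyy}+\delta(\psi_{yy}+\psi_{yyyy})=0,
\end{equation}
with $\delta=\sqrt{b_2b_4}/|b_3|$. We need a traveling wave of mean zero whose period $\ell$ satisfies
\[
\sigma:=(\ell/2\pi)^2=b_2/(b_4K^2).
\]

We use the following known result. Existence is due to Ercolani, McLaughlin and Roitner~\cite{EMR}. The stability criterion was proved by Johnson, Noble, Rodrigues and Zumbrun~\cite{JNRZ} and verified in interval arithmetic by Barker~\cite{Barker}. The statements, including the uniformity in $\ell$, are collected in Sec.~1.1 of Ref.~\cite{BJNRZ}. Galilean invariance lets us take the mean to be zero.

\begin{proposition}[\cite{EMR,JNRZ,Barker}]\label{pr:KS}
There is $\delta_0>0$ such that, for $10\le\ell\le20$ and $0<\delta<\delta_0$, Eq.~\eqref{eq:KS} has an analytic $\ell$-periodic traveling wave of mean zero. The family extends continuously to $\delta=0$, where it consists of the cnoidal waves with $\int\psi_{yy}^2=\int\psi_y^2$. For $\delta>0$, the spectrum at Bloch wavenumber $2\pi\xi/\ell$, $|\xi|\le\frac12$, has these properties:

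(i) It lies in $\{\re\lambda<0\}\cup\{0\}$, and in $\{\re\lambda\le-\vartheta\xi^2\}$ for some $\vartheta>0$.

(ii) At $\xi=0$, zero has algebraic multiplicity two.

(iii) The two eigenvalues leave zero with distinct slopes in $\xi$.
\end{proposition}

By \eqref{eq:K}, prescribing $\sigma$ gives $s=s_++e_1\sigma Q^{-2}+O(Q^{-4})$ with a constant $e_1>0$, and $\delta=O(1/Q)$. For large $Q_0$ we therefore obtain waves $\Phi(X-VT)+\Omega T$ of \eqref{eq:phase} on an interval of $s$ corresponding to $10\le\ell\le20$.

For $\xi\ne0$, the operator $\partial_X$ conjugates the linearizations of \eqref{eq:phase} and of its $X$-derivative. By continuity in $\xi$, properties (i)--(iii) hold for \eqref{eq:phase} too. Its double zero eigenvalue is semisimple, because $1$ and $\Phi_X$ both lie in the kernel.

We also need the frequency ratio to vary along the family. Equations~\eqref{eq:omega} and \eqref{eq:freq} give
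\begin{equation}\label{eq:ratio}
\frac{\omega_2}{\omega_1}=\frac{2\pi}N\cot q+\Bigl(\frac{2\pi}N\Bigr)^3\frac{\tau(s)+o(1)}{\omega_*},
\end{equation}
where $\tau=K^{-2}[V+c\gamma/(2\zeta\omega_*)]$ is evaluated on the limiting wave. The first term does not depend on $s$, so we must show that $\tau$ is not constant.

Write the speed of the wave of \eqref{eq:KS} as $\mathsf v/\sigma$. Then $V=b_1+b_3K^2\mathsf v$, so $\tau=Q^2f(s)+b_3\mathsf v$ with a smooth function $f$ independent of $Q$. As $Q\to\infty$,
\begin{equation}\label{eq:twist}
\tau-Q^2f(s_+)\longrightarrow e_1f'(s_+)\,\sigma+b_3(s_+)\,\mathsf v_0 .
\end{equation}
Here $\mathsf v_0$ is the speed of the cnoidal wave rescaled to period $2\pi$. In terms of the nome $\mathsf q\in(0,1)$, that wave is $\sum_{k\ge1}A_k\cos ky$ with $A_k=24k\mathsf q^k/(1-\mathsf q^{2k})$. The first harmonic of its profile equation and the integral condition in Proposition~\ref{pr:KS} give
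\begin{align*}
\mathsf v_0&=-1+\frac{\sum A_kA_{k+1}}{2A_1}=-1+24\mathsf q^2+72\mathsf q^4+\cdots,\\
\sigma&=\frac{\sum k^4A_k^2}{\sum k^2A_k^2}=1+48\mathsf q^2-216\mathsf q^4+\cdots .
\end{align*}
The analytic functions $1,\sigma,\mathsf v_0$ are thus linearly independent on every subinterval of $(0,1)$. Since $b_3(s_+)\ne0$, the limit in \eqref{eq:twist} is not constant.

We fix $Q_0$ so large that $\tau$ is not constant for any $Q\ge Q_0$. The implicit function argument below shows that $\tau$ is analytic in $s$. We choose an interior point $s_0$ with $\tau'(s_0)\ne0$.

\subsection{Existence and spectrum of the truncated wave}

It is now convenient to use $z=(x,\dot x)$, regarded as a function on $\mathbb T^2$. Write $\bm m=(j,l)$, $\bm\omega=(\omega_1,\omega_2)$, $\bm q=(q,2\pi/N)$ and $D=\omega_1\partial_\theta+\omega_2\partial_\varphi$. The profile equation is $\mathcal F=0$, where
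\[
\mathcal F(z,\bm\omega,\alpha)=\binom{Dz_1-z_2}{Dz_2+2\zeta z_2+\mathcal Sz_1+\beta z_1^3}
\]
and $\mathcal S$ multiplies mode $\bm m$ by $L(0,\bm m\cdot\bm q)$. Let $\mathcal H=\partial_z\mathcal F$, and let $\mathcal H_\xi$ be the same operator with $l$ replaced by $l+\xi$ in $D$ and $\mathcal S$. Perturbations $e^{\Lambda t+i\xi\varphi}v$ are governed by $\Lambda+\mathcal H_\xi$. Finally, let $\bm T=(\partial_\theta z,\partial_\varphi z)$.

\begin{lemma}\label{le:trunc}
There are $r_0,\xi_0,d_0,R_0>0$ such that the following holds for large $N$ and $s$ in a fixed neighborhood of $s_0$. The equation $\Pi\mathcal F=0$ has a solution $(z^0,\bm\omega^0)$, analytic in $s$, with $z^0=\Pi z^0$ and $\|z^0\|_{r_0}=O(\sqrt\rho)$. Moreover, for real $s$:

(a) $|\partial_s(\omega^0_2/\omega^0_1)|\gtrsim N^{-3}$.

(b) For complex $|\xi|\le\xi_0$, the operator $-\Pi\mathcal H_\xi$ on the range of $\Pi$ has exactly two eigenvalues in $|\Lambda|\le R_0\rho^3$. They are
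\[
\Lambda_k=\rho^3\bigl(ia_k\xi-d_k\xi^2+O(\xi^3)\bigr),
\]
with $a_k,d_k$ real and bounded, $d_k\ge d_0$ and $|a_1-a_2|\ge d_0$. At $\xi=0$ the columns of $\bm T$ span the eigenspace.

(c) The resolvent is tame on $\mathcal A_r$, uniformly for $0\le r\le r_0$, when $|\Lambda|=R_0\rho^3$ and $|\xi|\le\xi_0$. For any fixed $C$, it is also tame when $\xi\in[-\frac12,\frac12]$, $\re\Lambda\ge0$, $|\Lambda|\le C\rho$, and $(\Lambda,\xi)$ lies outside the set in (b).
\end{lemma}

\begin{proof}
Choose $r_0$ smaller than the width of analyticity of the limiting wave. At that wave, the $\mathsf w$-derivative of the limit of \eqref{eq:fix} is the identity plus a compact operator, and its kernel is two-dimensional. Varying $\Omega$ and $V$ adds multiples of $1$ and $\Phi_X$ to \eqref{eq:phase}. By semisimplicity, these span a complement of the range. After imposing two phase conditions, the implicit function theorem gives a solution of \eqref{eq:fix}. It converges to the limiting wave uniformly on a complex disc about $s_0$. Hence \eqref{eq:ratio} may be differentiated in $s$, which proves (a).

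For $\Lambda=\rho^3\nu_0$, the eigenvalue problem is equivalent, with multiplicities, to that of the analytic family
\[
I+\mathsf G(\mathsf N'-\mathsf J),
\]
evaluated at \eqref{eq:nuP}. For bounded $\nu_0$ this family converges in norm. Its limit fails to be invertible exactly on the Bloch spectrum of \eqref{eq:phase}. Choose $R_0$ so that zero is the only limiting eigenvalue in $|\nu_0|\le R_0$ at $\xi=0$, and then choose $\xi_0$ small. Compactness gives (c) for bounded $\nu_0$ and $r\in\{0,r_0\}$, since undoing the scalings costs only powers of $\rho$.

For large $|\nu_0|$ with $\re\nu_0\ge0$, every mode falls under case (I) of Lemma~\ref{le:det}, with $\chi^4\gtrsim|\nu_0|$. We may then take $\mathsf J=0$. By \eqref{eq:G}, $\mathsf G$ is small apart from its bounded $aa$ entry. Up to $O(\rho)$, the $a$-component of $\mathsf N'$ involves only $\Phi$. Thus $\mathsf G\mathsf N'$ is close to a bounded operator whose only entry maps $\Phi$ to $a$. That operator has square zero, so $I+\mathsf G\mathsf N'$ has a uniformly bounded inverse. Interpolation in $r$ completes (c).

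The operator form of Rouch\'e's theorem~\cite{GS} gives two eigenvalues in the disc, and shows that $\Lambda_k/\rho^3$ converge. At $\xi=0$ the two shift symmetries put both columns of $\bm T$ in the kernel. The restriction of $\Pi\mathcal H_\xi$ to the spectral subspace therefore vanishes at $\xi=0$. Hence
\[
\frac{\Lambda_1+\Lambda_2}{\rho^3\xi}\quad\text{and}\quad\frac{\Lambda_1\Lambda_2}{\rho^6\xi^2}
\]
are analytic for $|\xi|\le\xi_0$. They converge on the boundary circle, and so throughout the disc. By Proposition~\ref{pr:KS}(iii), after decreasing $\xi_0$, the two functions $\Lambda_k/(\rho^3\xi)$ are analytic, distinct and uniformly convergent. The lattice equation is real, so these are power series in $i\xi$ with real coefficients, multiplied by $i$. Proposition~\ref{pr:KS}(i) gives the lower bound on $d_k$.
\end{proof}

The full residual $(I-\Pi)\mathcal F(z^0)$ contains only modes with $|l|>N^{3/5}$. It is therefore negligible in $\mathcal A_{r_0/2}$, and so is its $\alpha$-derivative.

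By (a), the frequency ratio covers an interval of length $\gtrsim N^{-3}$. The ratios that violate
\begin{equation}\label{eq:dio}
|\bm m\cdot\bm\omega^0|\ge N^{-4}|\bm m|^{-2}\quad\text{for all }\bm m\ne0
\end{equation}
have measure $O(N^{-4})$. We fix $s$ so that \eqref{eq:dio} holds.

\section{Master stability for quasiperiodic waves}\label{sec:msf}

A negligible error is not automatically harmless. On $mN$ sites the slowest decay rates are of order $\rho^3/m^2$, and $m$ is arbitrary at fixed $N$. In addition, infinitely many modes $\bm m$ have nearly the frequency and exactly the lattice wavenumber of a neutral mode. We address both points through the subalgebra $\mathcal C\subset\mathcal A_r$ spanned by the modes with $\bm m\cdot\bm q\in2\pi\mathbb Z$. Along the wave, functions in $\mathcal C$ do not depend on $n$, and
\begin{equation}\label{eq:Leib}
\mathcal H_\xi(fv)=f\,\mathcal H_\xi v+(Df)\,v,\qquad f\in\mathcal C .
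\end{equation}

\subsection{Response to forcing}

\begin{lemma}\label{le:right}
Let $\re\Lambda\ge0$, with $|\Lambda|$ bounded independently of $N$, and let $0\le r\le N^{-1/2}$. At $(z^0,\bm\omega^0)$ the following untruncated operators have tame right inverses on $\mathcal A_r^2$:

(a) $\Lambda+\mathcal H_\xi$, for real $\xi$ with $N^{-C_2}\le|\xi|\le\frac12$, where $C_2$ is any fixed constant;

(b) $(v,\bm g)\mapsto(\Lambda+\mathcal H)v+\bm T\bm g$, with $\bm g\in\mathcal C^2$.
\end{lemma}

\begin{proof}
The norm is of $\ell^1$ type. It therefore suffices to treat each single mode $h=e_{\bm m}h_0$, where $e_{\bm m}=e^{i(j\theta+l\varphi)}$ and $h_0\in\mathbb C^2$. We need an approximate solution of tame size relative to $\|h\|_r$, with error at most $\frac12\|h\|_r$. A Neumann series then removes the error.

The mode is a plane wave with
\[
\lambda=\Lambda+i\bm m\cdot\bm\omega^0+i\xi\omega^0_2,\quad k=\bm m\cdot\bm q+2\pi\xi/N .
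\]
On it, the constant-coefficient part of the operator has an inverse of size $O((1+|\lambda|)/|L(\lambda,k)|)$. The remaining part, multiplication by $3\beta(z^0_1)^2$, has norm $O(\rho)$. If $|L(\lambda,k)|\ge C_1\rho$ with $C_1$ large, that inverse is already accurate enough.

Otherwise Lemma~\ref{le:loc} applies. It provides $\bm m'=(\pm1,l')$ such that $|l'|=O(\sqrt N)$, $e_{\bm m-\bm m'}\in\mathcal C$, and
\[
\Lambda'=\Lambda+i(\bm m-\bm m')\cdot\bm\omega^0=O(\rho).
\]
We solve the truncated problem at $\Lambda'$ with right side $e_{\bm m'}h_0$. Outside the set in Lemma~\ref{le:trunc}(b), the solution operator is tame by Lemma~\ref{le:trunc}(c), with $\bm g=0$.

Inside that set, in case (a), the resolvent multiplied by $(\Lambda'-\Lambda_1)(\Lambda'-\Lambda_2)$ is analytic in $\Lambda'$. It is tame by the maximum principle, and $|\Lambda'-\Lambda_k|\gtrsim\rho^3\xi^2$. In case (b), we choose $\bm g\in\mathbb C^2$ so that $\bm T\bm g$ is the spectral projection of the right side. The map $\bm g\mapsto\bm T\bm g$ has a tame left inverse, because the limiting $\Phi$ is not constant. On the complementary subspace the resolvent is analytic, hence tame.

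In all cases the solution $v$ satisfies $\|v\|_{r_0}\le N^Ce^{C\sqrt N}|h_0|$. Removing $\Pi$ thus causes an error in $\mathcal A_r$ of at most
\[
N^C\exp\bigl(C\sqrt N-\tfrac12r_0N^{3/5}\bigr)|h_0|,
\]
which is negligible. Finally we multiply $v$ and $\bm g$ by $e_{\bm m-\bm m'}$ and use \eqref{eq:Leib}. Since $r|\bm m'|=O(1)$, the resulting bounds have the required form relative to $\|h\|_r$.
\end{proof}

The equation also gives a tame bound on $Dv$. Hence Lemma~\ref{le:right} remains true after negligible changes of $z$, of its first derivatives, of $\alpha$, and of the length of $\bm\omega$.

\subsection{Existence of the exact wave}

We apply a Newton scheme of the usual KAM type~\cite{Moser}, with unknowns $z$, $\alpha$ and $\varepsilon$, where $\bm\omega=(1+\varepsilon)\bm\omega^0$. The frequency ratio stays fixed.

Differentiating the truncated family shows that
\[
\mathcal H\,\partial_\alpha z^0+\bm T\,\partial_\alpha\bm\omega^0+\partial_\alpha\mathcal F
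\]
is negligible. By Lemma~\ref{le:trunc}(a), the vectors $\bm\omega^0$ and $\partial_\alpha\bm\omega^0$ form a basis with tame inverse. Expand the mean of $\bm g$ in Lemma~\ref{le:right}(b) in this basis. It follows that the operator
\begin{equation}\label{eq:border}
\mathcal Hv+\bm T\bm g+\varepsilon'\,\bm T\bm\omega^0+\alpha'\,\partial_\alpha\mathcal F,
\end{equation}
acting on $(v,\bm g,\varepsilon',\alpha')$ with $\bm g$ of mean zero, has a tame right inverse. This persists within a distance $N^{-C}$ of the initial approximation, measured with first derivatives, for some $C$.

Given an iterate with residual $e$, set \eqref{eq:border} equal to $-e$ and take a real solution. Solve $D\bm f=\bm g$ in $\mathcal C^2$, and add $(v+\bm T\bm f,\varepsilon',\alpha')$ to $(z,\varepsilon,\alpha)$. By \eqref{eq:dio}, $\|\bm f\|_{r-b}\le N^Cb^{-2}\|e\|_r$ for $0<b<r/2$.

Since $\mathcal H\bm T=(\partial_\theta e,\partial_\varphi e)$, Eq.~\eqref{eq:Leib} shows that the new residual $e_+$ consists of $(\partial_\theta e,\partial_\varphi e)\bm f$ and of terms at least quadratic in the correction. These contain at most one derivative. Cauchy's estimate gives
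\[
\|e_+\|_{r-2b}\le N^Cb^{-4}\|e\|_r^2 .
\]
We start at $r=N^{-1/2}$ and take $b=2^{-k-3}N^{-1/2}$ in step $k\ge0$. The initial residual is negligible, so the iteration converges quadratically and never leaves the neighborhood above.

The limit solves $\mathcal F=0$ exactly in $\mathcal A_r$ with $r=\frac12N^{-1/2}$. It differs negligibly from the truncated solution, together with its first derivatives. From now on, $\mathcal H_\xi$ and $\bm T$ refer to this solution. Lemma~\ref{le:right} still holds for $r\le\frac12N^{-1/2}$, and $\mathcal H\bm T=0$.

\subsection{Long-wave perturbations}

It remains to extend Lemma~\ref{le:right}(a) to arbitrarily small $\xi\ne0$. Expand
\[
\mathcal H_\xi=\mathcal H+i\xi\mathcal H_1-\xi^2\mathcal H_2+O(\xi^3),
\]
where $\mathcal H_1,\mathcal H_2$ are bounded real operators. We seek real functions $\bm V_1,\bm V_2$ and constant real $2\times2$ matrices $B_1,B_2$ such that
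\begin{equation}\label{eq:hier}
\begin{aligned}
\mathcal H\bm V_1+\bm TB_1&=-\mathcal H_1\bm T,\\
\mathcal H\bm V_2+\bm TB_2&=-\mathcal H_1\bm V_1-\mathcal H_2\bm T-\bm V_1B_1 .
\end{aligned}
\end{equation}

The truncated problem supplies an approximate solution. Apply its spectral projection at $\xi$ to its two neutral modes. This gives a basis $\bm V^0(\xi)$ with $\Pi\mathcal H_\xi\bm V^0+\bm V^0B^0=0$, the operator being taken at $z^0$. By Lemma~\ref{le:trunc}, $\bm V^0$ and $B^0$ are analytic and tame on a disc $|\xi|\le N^{-C}$. Their Taylor coefficients in $i\xi$ are real and tame, and satisfy \eqref{eq:hier} up to negligible errors.

We remove these errors one equation at a time. Lemma~\ref{le:right}(b) solves $\mathcal Hv+\bm T\bm g=h$. Write $\bm g=\bar{\bm g}+D\bm f$ with $\bar{\bm g}$ constant. Then $\mathcal H(v+\bm T\bm f)+\bm T\bar{\bm g}=h$, and this solution operator is tame if we halve $r$. Thus \eqref{eq:hier} has an exact real solution negligibly close to the truncated coefficients.

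Set $\bm V=\bm T+i\xi\bm V_1-\xi^2\bm V_2$ and $B=i\xi B_1-\xi^2B_2$. Then
\begin{equation}\label{eq:frame}
\|\mathcal H_\xi\bm V+\bm VB\|_0\le N^C|\xi|^3 .
\end{equation}
The matrix $B_1$ is real, and its eigenvalues are negligibly close to the distinct real numbers $\rho^3a_k$. They are therefore exactly real, and contribute no growth at first order in $\xi$. In an eigenbasis of $B_1$, which is tame, the diagonal entries of $B_2$ are negligibly close to $\rho^3d_k$.

Consequently, for real $\xi$ with $0<|\xi|\le N^{-C}$ and $C$ large, $B$ has a tame diagonalization and its eigenvalues have real parts at most $-\frac12d_0\rho^3\xi^2$. Mode by mode on $\mathcal C^2$, we obtain
\begin{equation}\label{eq:Bres}
\|(\Lambda+D-B)^{-1}\|\le N^C\xi^{-2},\qquad\re\Lambda\ge0 .
\end{equation}

Given $h\in\mathcal A_0^2$, take $(v,\bm g)$ from Lemma~\ref{le:right}(b) and put $\bm f=(\Lambda+D-B)^{-1}\bm g$. By \eqref{eq:Leib},
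\begin{multline*}
(\Lambda+\mathcal H_\xi)(v+\bm V\bm f)-h\\
=(\mathcal H_\xi-\mathcal H)v+(\bm V-\bm T)\bm g+(\mathcal H_\xi\bm V+\bm VB)\bm f .
\end{multline*}
By \eqref{eq:frame} and \eqref{eq:Bres}, the right side is at most $N^C|\xi|\,\|h\|_0$. We choose $C_2$ so that this is below $\frac12\|h\|_0$ for $|\xi|\le N^{-C_2}$, and use Lemma~\ref{le:right}(a) for larger $|\xi|$.

Thus, once $N$ is large, $\Lambda+\mathcal H_\xi$ has a right inverse for \emph{every} $\xi$ with $0<|\xi|\le\frac12$. For each such $\xi$, its norm is bounded uniformly over the values of $\Lambda$ in Lemma~\ref{le:right}.

\subsection{Stability in every embedding}

Bounded responses imply decay by the following variant of Datko's argument~\cite{Datko}.

\begin{lemma}\label{le:datko}
Let $A(t)$ be a continuous matrix function with $|A|\le A_0$. Let $\mathcal T(t)$ be a family of subspaces that is invariant under $\dot z=Az$. Suppose there is $C$ such that, for every vector $h$ and every $\lambda$ with $\re\lambda>0$ and $|\lambda|\le5A_0+3$, some function $z$ on $\mathbb R$ satisfies
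\[
\dot z-Az-e^{\lambda t}h\in\mathcal T(t),\qquad |z(t)|\le C|e^{\lambda t}h| .
\]
Then the evolution modulo $\mathcal T$ is uniformly exponentially stable.
\end{lemma}

\begin{proof}
By duality, consider the row solutions of $\dot\psi=-\psi A$ that annihilate $\mathcal T$. Let $b_*\le A_0$ be their uniform exponential growth rate in backward time, and suppose that $b_*\ge0$. For $b_*<b<b_*+1$ and any $t_0$, set $y(t)=e^{-bt}\psi(t_0-t)$ for $t\ge0$. Then $y\in L^2$.

Integrate $(\psi z)^{\displaystyle\cdot}=e^{\lambda t}\psi h$ over $t\le t_0$, with $\lambda=b+ik$. This bounds the Fourier transform by $|\hat y(k)|\le C|y(0)|$ for $|k|\le4A_0+2$. For larger $|k|$, use $ik\hat y=y(0)+\widehat{\dot y}$ and $|\dot y|\le(2A_0+1)|y|$. Plancherel's theorem gives
\[
\|y\|_{L^2}\le C'|y(0)|+\tfrac12\|y\|_{L^2},
\]
uniformly in $b$ and $t_0$.

Let $b\downarrow b_*$. Since $t_0$ is arbitrary, $I(t)=\int_t^\infty|y|^2$ satisfies $I\le4C'^2|y|^2=-4C'^2\dot I$. So $I$ decays at a uniform exponential rate, and so does $|y|^2\lesssim I$. This contradicts the definition of $b_*$.
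\end{proof}

On $mN$ sites the variational equation splits into $m$ blocks, defined by $v_{n+N}=e^{-2\pi i\xi}v_n$ with $\xi\in m^{-1}\mathbb Z\cap(-\frac12,\frac12]$. Their coefficient matrices are bounded independently of $N$ and $m$. In block $\xi$, any forcing $e^{\lambda t}h$ is a sum of $N$ plane waves $e^{\Lambda t+i(l+\xi)\varphi}h_l$, with $\re\Lambda=\re\lambda$ and $\Lambda-\lambda=O(1)$.

For $\xi\ne0$, the right inverses constructed above verify the hypothesis of Lemma~\ref{le:datko} with $\mathcal T=\{0\}$. For $\xi=0$, Lemma~\ref{le:right}(b) verifies it with $\mathcal T$ spanned by the columns of $\bm T$, because $\bm g$ does not depend on $n$.

These two columns, evaluated on the ring, are independent at every point of $\mathbb T^2$. Indeed, a combination that vanishes at one point solves the variational equation. It therefore vanishes on a dense orbit and hence identically, which is impossible since $\Phi$ is not constant. Likewise, two points of $\mathbb T^2$ give the same state only if they differ by a period of $z$. The orbit closure is thus an embedded two-torus with linear flow.

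The tangential dynamics is neutral and the normal dynamics contracts exponentially. The torus is therefore normally hyperbolic and attracts a neighborhood with asymptotic phase~\cite{HPS}. No condition on $N$ involved $m$, so Theorem~\ref{th:qp} follows. \qed

\section{Conclusions}\label{sec:concl}

We have shown that enlarging the ring need not destroy a quasiperiodic traveling wave in a lattice with odd elasticity. For all positive damping, coupling and hardening nonlinearity, the full Duffing lattice has two-frequency waves that are attracting in every embedding. They lie just outside the Eckhaus band and have the form
\[
x_n=\sqrt{\rho/3\beta}\,\bigl[u(\theta+\rho\Phi(\varphi))+o(\rho)\bigr],
\]
with a nearly cnoidal phase gradient. For periodic waves near onset, we determined the Eckhaus band and the critical ring size, and showed that the band depends at leading order on a harmonic that the RWA discards.

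Our results are local. They concern $\alpha$ near $\alpha_*$, which lies in the range $\alpha<1$ when $\zeta<c$, and we give no explicit threshold for $N$. The stable waves are weakly modulated and have long envelopes, so they do not conflict with the instabilities computed in Ref.~\cite{GRY} farther from onset. They are constructed at Diophantine frequency ratios, and their basins and decay rates may shrink as the embedding grows.

It remains open how far these waves continue toward strong modulation, and whether frequency-locked waves at nearby parameters can also be stable in all embeddings. Equations~\eqref{eq:K} and \eqref{eq:phase} locate starting points for a numerical continuation that could address the first question.

\begin{thebibliography}{99}
\bibitem{Scheibner} C. Scheibner \emph{et al.}, Odd elasticity, Nat. Phys. \textbf{16}, 475 (2020).
\bibitem{Brandenbourger} M. Brandenbourger, X. Locsin, E. Lerner, and C. Coulais, Non-reciprocal robotic metamaterials, Nat. Commun. \textbf{10}, 4608 (2019).
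\bibitem{GRY} A. Giraldo, S. Ruschel, and B. Yousefzadeh, Periodic and quasiperiodic traveling waves in nonlinear lattices with odd elasticity, arXiv:2605.18997.
\bibitem{RG} S. Ruschel and A. Giraldo, Master stability for traveling waves on networks, arXiv:2409.12736.
\bibitem{Perlikowski} P. Perlikowski \emph{et al.}, Routes to complex dynamics in a ring of unidirectionally coupled systems, Chaos \textbf{20}, 013111 (2010).
\bibitem{Yanchuk} S. Yanchuk, P. Perlikowski, M. Wolfrum, A. Stefa\'nski, and T. Kapitaniak, Amplitude equations and fast transition to chaos in rings of coupled oscillators, arXiv:1011.4786.
\bibitem{Mielke} A. Mielke, Instability and stability of rolls in the Swift--Hohenberg equation, Commun. Math. Phys. \textbf{189}, 829 (1997).
\bibitem{WZ} A. Wheeler and K. Zumbrun, Diffusive stability of convective Turing patterns, arXiv:2101.08360.
\bibitem{KT} Y. Kuramoto and T. Tsuzuki, Prog. Theor. Phys. \textbf{55}, 356 (1976).
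\bibitem{Janiaud} B. Janiaud, A. Pumir, D. Bensimon, V. Croquette, H. Richter, and L. Kramer, The Eckhaus instability for traveling waves, Physica D \textbf{55}, 269 (1992).
\bibitem{BN} D. E. Bar and A. A. Nepomnyashchy, Stability of periodic waves governed by the modified Kawahara equation, Physica D \textbf{86}, 586 (1995).
\bibitem{Brusch} L. Brusch, A. Torcini, and M. B\"ar, Nonlinear analysis of the Eckhaus instability: modulated amplitude waves and phase chaos with non-zero average phase gradient, arXiv:nlin/0110040.
\bibitem{vanBaalen} G. van Baalen, Phase turbulence in the complex Ginzburg--Landau equation via Kuramoto--Sivashinsky phase dynamics, arXiv:math-ph/0302021.
\bibitem{HRS} T. Haas, B. de Rijk, and G. Schneider, Modulation equations near the Eckhaus boundary: the KdV equation, arXiv:1808.06912.
\bibitem{EMR} N. M. Ercolani, D. W. McLaughlin, and H. Roitner, Attractors and transients for a perturbed periodic KdV equation: a nonlinear spectral analysis, J. Nonlinear Sci. \textbf{3}, 477 (1993).
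\bibitem{JNRZ} M. A. Johnson, P. Noble, L. M. Rodrigues, and K. Zumbrun, Spectral stability of periodic wave trains of the Korteweg--de Vries/Kuramoto--Sivashinsky equation in the Korteweg--de Vries limit, Trans. Amer. Math. Soc. \textbf{367}, 2159 (2015), arXiv:1202.6402.
\bibitem{Barker} B. Barker, Numerical proof of stability of roll waves in the small-amplitude limit for inclined thin film flow, J. Differential Equations \textbf{257}, 2950 (2014), arXiv:1401.5371.
\bibitem{BJNRZ} B. Barker, M. A. Johnson, P. Noble, L. M. Rodrigues, and K. Zumbrun, Stability of viscous St. Venant roll-waves: from onset to infinite-Froude number limit, J. Nonlinear Sci. \textbf{27}, 285 (2017), arXiv:1503.01154.
\bibitem{GS} I. C. Gohberg and E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math. USSR Sb. \textbf{13}, 603 (1971).
\bibitem{Moser} J. Moser, A rapidly convergent iteration method and non-linear differential equations II, Ann. Scuola Norm. Sup. Pisa \textbf{20}, 499 (1966).
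\bibitem{Datko} R. Datko, Uniform asymptotic stability of evolutionary processes in a Banach space, SIAM J. Math. Anal. \textbf{3}, 428 (1972).
\bibitem{HPS} M. W. Hirsch, C. C. Pugh, and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Mathematics 583 (Springer, 1977).
\end{thebibliography}

\end{document}
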